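\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Sph}{{\mathsf S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Phantom maps out of loop spaces]{A Vanishing Theorem for phantom maps \\ out of loop spaces}
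\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P35; Secondary 55S37, 55P62, 55P65, 55P15}
\keywords{phantom map, loop space, rational equivalence, Goodwillie calculus, principal fibration, same $n$-type}

\begin{document}

\begin{abstract}
The loop space of a simply connected finite complex receives a rational equivalence from a product of odd spheres and loop spaces of odd spheres. McGibbon asked whether there is also a rational equivalence in the opposite direction, and whether all phantom maps from this loop space to targets of finite type are null. We answer both questions affirmatively, by using the principal fibrations of the Goodwillie tower fiberwise over the complex. We also show that the loop space is determined by its Postnikov sections, that each of its rational spheres splits off at almost all primes, and that the vanishing of phantom maps extends to free loop spaces.
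\end{abstract}

\maketitle

\section*{Introduction}

The Cartan--Serre Theorem, \cite[Appendix]{MM}, describes the loop space of a simply connected finite complex $X$ up to rational homotopy. Let us write $\Sph_j$ for the sphere $S^j$ when $j$ is odd, and for $\Omega S^{j+1}$ when $j$ is even. A basis of $\pi_*(\Omega X)\otimes\Q$ then provides a rational equivalence
\[
\prod_\alpha \Sph_{j_\alpha}\longrightarrow \Omega X .
\]
A rational equivalence between infinite complexes cannot always be reversed, and McGibbon--Roitberg \cite{MR} related this failure to phantom maps, i.e.\ maps whose restriction to every skeleton is null. In his survey \cite{McG}, McGibbon asked whether the rational equivalence above can be reversed, and whether there can be an essential phantom map from $\Omega X$ to a target of finite type. Iriye \cite{Iriye1} constructed the reverse map when $X$ is rationally elliptic, and for any $X$ after localization at a single prime; see also \cite{Iriye2}. To our knowledge the integral question has remained open. In this paper we settle it for all simply connected finite complexes.

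The passage from one prime to all primes is a genuine difficulty. An integral map $\Omega X\to \Sph_j$ which is non-trivial on a rational homotopy class exhibits $\Sph_j$ as a retract of $\Omega X$ at almost every prime, whereas a $p$-local map may well have degree divisible by $p$. For the double loop space $\Omega^2S^5$, for instance, suitable $p$-local maps exist and an integral one does not (Example~\ref{ex:double}).

Our method has a parallel in the work of Costoya, Scherer, and Viruel on homotopy nilpotent loop spaces, \cite{CSV}. They view a stage of a Goodwillie tower as a finite tower of principal fibrations whose fibers are infinite loop spaces, and study it one layer at a time by means of an operation whose effect on every layer is known. Their operation is Neisendorfer's functor, which annihilates the layers. Ours is the degree two map of a suspension, which acts rationally on the $j$-th layer as multiplication by $2^j$ and thereby forces all obstructions in the tower to have finite order.

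The tower has to be applied to the right object. It is of no use to replace $\Omega X$ by a nilpotent approximation, since the results of \cite{CSV} show that such approximations typically have no rationally essential maps to spheres (Example~\ref{ex:nilpotent}). We work instead with fibrations over $X$. The space $\Omega X$ is infinite dimensional, but the path fibration is a finite object among fibrations over $X$, and so a finite stage of the fiberwise Goodwillie tower controls the maps out of it.

\medskip
Our main result is the following.

\medskip
\noindent{\bf Theorem~\ref{thm:main}}
{\it Let $X$ be a simply connected finite complex. Then there is a rational equivalence $\Omega X\to\prod_\alpha \Sph_{j_\alpha}$, and every phantom map from $\Omega X$ to a target of finite type is null.}

\medskip
The second statement holds more generally for homotopy pull-backs of connected finite complexes over a simply connected one, and in particular for free loop spaces (Corollary~\ref{cor:phantom}).

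We give two applications. The first one belongs to the study of spaces with the same $n$-type for all $n$, initiated for rational $H$-spaces by McGibbon and M\o ller, \cite{MMo}. We write $Y[n]$ for the $n$-th Postnikov section of $Y$.

\medskip
\noindent{\bf Theorem~\ref{thm:snt}}
{\it Let $X$ be a simply connected finite complex and $Z$ a CW complex. If $Z[n]\simeq(\Omega X)[n]$ for all $n$, then $Z\simeq\Omega X$.}

\medskip
The second one concerns product decompositions. McGibbon and Wilkerson \cite{MW} proved that the loop space of a rationally elliptic complex is a product of spaces $\Sph_j$ at almost all primes, and Anick \cite{Anick} obtained decompositions for certain hyperbolic complexes. For an arbitrary $X$ we show that any finite number of rational factors split off from $\Omega X$ once finitely many primes are inverted (Corollary~\ref{cor:split}).

The proofs have two main ingredients. One is a fiberwise desuspension result, obtained from the Goodwillie tower (Proposition~\ref{prop:desuspend}). The other is the James filtration, which allows us to trade a fibration with infinite loop space fibers for a fibration whose fiber is a finite complex (Theorem~\ref{thm:finitefiber}).

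\section{Background and first results}
\label{sec:background}

This section collects what we need about phantom maps, about the spaces $\Sph_j$, and about fibrations over a finite complex. All spaces have the homotopy type of CW complexes, and a \emph{finite complex} is a space homotopy equivalent to a finite CW complex.

\subsection{Phantom maps and Postnikov sections}
\label{subsec:phantom}

A \emph{target of finite type} is a nilpotent space with finitely generated homotopy groups. Our access to phantom maps is the following criterion.

\begin{theorem}[McGibbon--Roitberg, \cite{MR}]
\label{thm:MR}
Let $W$ be a connected CW complex with finite skeleta. Every phantom map from $W$ to a target of finite type is null if and only if there is a map from $\Sigma W$ to a wedge of spheres which induces an isomorphism in rational homology.
\end{theorem}

We denote by $\Aut(Y)$ the group of homotopy classes of self-equivalences of $Y$.

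\begin{theorem}[Wilkerson, \cite{Wilkerson}]
\label{thm:Wilkerson}
Let $Y$ be a connected CW complex. The homotopy types of CW complexes $Z$ such that $Z[n]\simeq Y[n]$ for all $n$ are in bijection with $\lim^1_n\Aut(Y[n])$.
\end{theorem}

\subsection{The spaces $\Sph_j$}
\label{subsec:spheres}

For $j\geq1$, the space $\Sph_j$ is $(j-1)$-connected and the fundamental class $\iota_j\in H^j(\Sph_j;\Z)$ defines a rational equivalence $\Sph_j\to K(\Z,j)$. The integral cohomology of a finite power $\Sph_j^r$ is the exterior algebra on $H^j$ if $j$ is odd, and the divided power algebra on $H^j$ if $j$ is even. Any class in the $j$-th homotopy group of a loop space $Y$ extends to a map $\Sph_j\to Y$; for even $j$ this is the universal property of the James construction, \cite{James}.

\begin{definition}
\label{def:cospherical}
A class $w\in H^j(W;\Z)$ is \emph{cospherical} if $w=f^*\iota_j$ for some map $f\colon W\to\Sph_j$.
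\end{definition}

The next lemma is classical obstruction theory in the style of Serre, \cite{Serre}. We write $\sigma\colon H^{j+1}(K;\Z)\to H^j(\Omega K;\Z)$ for the cohomology suspension.

\begin{lemma}
\label{lem:serre}
Let $K$ be a pointed finite complex and $j\geq 1$. There is an integer $d\geq1$ such that $d\,\sigma(c)$ is cospherical for every $c\in H^{j+1}(K;\Z)$.
\end{lemma}

\begin{proof}
If $j$ is even, let $\chi\colon Y\to B$ be the fundamental class $S^{j+1}\to K(\Z,j+1)$. If $j=2m-1$, let it be the map $BU(m)\to\prod_{i=1}^m K(\Z,2i)$ given by the Chern classes. In both cases $\chi$ has a Moore--Postnikov tower of principal fibrations $Y_i\to Y_{i-1}$, with $Y_0=B$, whose fibers are Eilenberg--MacLane spaces of finite abelian groups.

The algebra $H^*(B;\F_p)$ is generated by stable operations on the fundamental classes. Multiplication by $p$ on $B$ therefore induces zero on $\widetilde H^*(B;\F_p)$. By induction on the order of a finite abelian group $A$, multiplication by $|A|$ induces zero on $\widetilde H^*(B;A)$. Hence, if a positive multiple of the identity of $B$ lifts to $Y_{i-1}$, a further multiple lifts to $Y_i$. Taking $i$ large with respect to $\dim K$, we find an integer $d$ such that $d$ times any map $K\to B$ lifts to $Y$.

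For even $j$ we obtain a map $K\to S^{j+1}$ representing $dc$, and we loop it. For odd $j$ we obtain a map $K\to BU(m)$ with top Chern class $dc$. We loop it and compose with the projection $U(m)\to S^{2m-1}$, under which the fundamental class pulls back to $\pm\sigma(c_m)$.
\end{proof}

\begin{lemma}
\label{lem:selfmap}
Let $R$ be a subring of $\Q$ and $S=\prod_{j\leq n}\Sph_j^{r_j}$. Let $\phi$ be a self-map of $S$ such that, for each $j$, the composite $\phi_j\colon \Sph_j^{r_j}\to S\xrightarrow{\phi} S\to\Sph_j^{r_j}$ is an isomorphism on $H^j(-;R)$. Then $\phi$ is an isomorphism on $H^*(-;R)$.
\end{lemma}

\begin{proof}
All cohomology rings involved are torsion free, so ring homomorphisms preserve divided powers. Thus $\phi_j^*$ is an automorphism of $H^*(\Sph_j^{r_j};R)$. Let $A_j\subset H^*(S;R)$ be the cohomology of $\prod_{i\leq j}\Sph_i^{r_i}$. It consists of the elements having a non-zero multiple in the subalgebra generated by the classes of degree at most $j$, so $\phi^*$ preserves it. The quotient of $A_j$ by the ideal generated by the positive degree part of $A_{j-1}$ is $H^*(\Sph_j^{r_j};R)$, and $\phi^*$ induces $\phi_j^*$ on it. By induction $\phi^*$ is onto on every $A_j$. As $H^*(S;R)$ is finitely generated in each degree, $\phi^*$ is bijective.
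\end{proof}

\subsection{Families over a finite complex}
\label{subsec:families}

From now on $X$ is a pointed simply connected finite complex. A \emph{family} is a functor from $X$, regarded as an $\infty$-groupoid, to pointed spaces. Equivalently, it is a fibration over $X$ with a section, \cite[Theorem~2.2.1.2]{HTT}. \emph{Families of spectra} are defined in the same way. We denote families by calligraphic letters, and their fibers over the base point by the corresponding roman letters. Homotopy limits and colimits of families are computed fiberwise, and homotopy functors on spaces or spectra are applied fiberwise. A space also stands for the corresponding constant family.

We write $\map_X(\cT,\cY)$ for the space of maps between two families, and $[\cT,\cY]$ for its set of components. If $\cV$ is a family of spectra, $\{\cT,\cV\}_*$ denotes the homotopy groups of the spectrum of maps from $\Sigma^\infty\cT$ to $\cV$. Finally we set
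\[
C\cT=H\Q\wedge\Sigma^\infty\cT .
\]
This is a family of rational spectra, and the homotopy groups of its fiber are $\widetilde H_*(T;\Q)$.

A map $E\to X$ determines a family $\cF(E)_+$, made of its homotopy fibers with a disjoint base point. When $E$ is the base point we obtain the family of paths $\cP_+$. Its fiber is $(\Omega X)_+$, and $\map_X(\cP_+,\cY)\simeq Y$ by the Yoneda Lemma.

\begin{definition}
\label{def:fp}
A family is \emph{finitely presented} if it lies in the smallest class which contains the point and $\cP_+$, and is closed under equivalences and homotopy push-outs.
\end{definition}

\begin{example}
\label{ex:fp}
The functor $\cF(-)_+$ preserves homotopy push-outs of spaces over $X$, and any two points of $X$ are joined by a path. Hence $\cF(E)_+$ is finitely presented for every finite complex $E$ over $X$. Since $X$ is finite, this applies to the constant family $S^0=\cF(X)_+$.
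\end{example}

The fiber of a finitely presented family is built from finitely many copies of $(\Omega X)_+$. It has therefore finitely generated homology in each degree, although it is rarely a finite complex.

\begin{lemma}
\label{lem:fp}
Let $\cT$ be a finitely presented family and $\cV$ a family of spectra.
\begin{enumerate}
\item There is an integer $e$ such that, for any map $\cY\to\cY'$ which is $c$-connected on fibers, the map $\map_X(\cT,\cY)\to\map_X(\cT,\cY')$ is $(c-e)$-connected.
\item We have $\{\cT,\cV\}_*\otimes\Q\cong\{\cT,H\Q\wedge\cV\}_*$. If the groups $\pi_iV$ are finitely generated, so are the groups $\{\cT,\cV\}_i$.
\item If a self-map $\psi$ of $\cV$ acts on $\pi_*V\otimes\Q$ as multiplication by $\lambda$, then $\psi-\lambda$ acts nilpotently on $\{\cT,\cV\}_*\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are clear for the point and for $\cP_+$. A homotopy push-out in the variable $\cT$ gives a homotopy pull-back of mapping spaces, which costs at most one degree of connectivity in (1). It also gives a Mayer--Vietoris sequence for $\{-,\cV\}_*$, along which (2) and (3) are inherited.
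\end{proof}

\section{Towers of principal fibrations and families with finite fiber}
\label{sec:towers}

Our goal here is to map a finitely presented family to one whose fiber is a finite complex, without losing rational homology in a prescribed range. We first use the Goodwillie tower to desuspend stable maps, and then apply this to build the target.

\subsection{Desuspension along the Goodwillie tower}
\label{subsec:goodwillie}

Let $P_j$ be the $j$-excisive approximation of the identity functor of pointed spaces. We use three of its properties.
\begin{enumerate}
\item[(G1)] The map $Y\to P_1Y$ is the stabilization $Y\to\Omega^\infty\Sigma^\infty Y$. For $j\geq2$, the map $P_jY\to P_{j-1}Y$ is a principal fibration with an infinite loop space as fiber: there is a natural fibration sequence, \cite[Lemma~2.2]{Goodwillie3},
\[
\Omega^\infty\DD_jY\longrightarrow P_jY\longrightarrow P_{j-1}Y\longrightarrow\Omega^\infty\Sigma\DD_jY .
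\]
\item[(G2)] Naturally in $Y$, we have $\DD_jY\simeq(\partial_j\wedge Y^{\wedge j})_{h\Sigma_j}$, where $\partial_j$ is a finite spectrum with an action of $\Sigma_j$, \cite{Johnson}. This includes $\DD_1Y=\Sigma^\infty Y$.
\item[(G3)] If $Y$ is simply connected, the connectivity of $Y\to P_jY$ tends to infinity with $j$, \cite{Goodwillie2,Goodwillie3}.
\end{enumerate}
By (G1), $P_jY$ is an extension by principal fibrations in the sense of \cite{CSV}. The following result is a fiberwise form of Berstein's theorem that a suspension is rationally a wedge of spheres, \cite{Berstein}. The device of comparing eigenvalues of a self-map is familiar from the use of Adams operations.

\begin{proposition}
\label{prop:desuspend}
Let $\cT$ be a finitely presented family and $\cN$ a family whose fiber is a connected finite complex. For any map $a\colon C\cT\to C\cN$ there are an integer $m\geq1$ and a map of families $b\colon\Sigma\cT\to\Sigma\cN$ such that $Cb\simeq m\,\Sigma a$.
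\end{proposition}

\begin{proof}
Consider the groups $A_j=[\Sigma\cT,P_j\Sigma\cN]$, with $A_0$ trivial, and $B_{j,*}=\{\cT,\DD_j\Sigma\cN\}_*$. We have $A_1=B_{1,1}$, and for $j\geq2$ property (G1) gives exact sequences of groups
\begin{equation}
\label{eq:exact}
B_{j,1}\longrightarrow A_j\longrightarrow A_{j-1}\xrightarrow{\ k_j\ }B_{j,0}.
\end{equation}
The abelian groups $B_{j,i}$ are finitely generated, by (G2) and Lemma~\ref{lem:fp}(2).

Let $\psi$ be the self-map of $\Sigma\cN=S^1\wedge\cN$ which has degree two on $S^1$. It induces compatible endomorphisms of all the groups in \eqref{eq:exact}. It acts on $\widetilde H_*(\Sigma N;\Q)$ as multiplication by $2$, and hence on
\[
\pi_*(\DD_j\Sigma N)\otimes\Q\cong\big(H_*(\partial_j;\Q)\otimes\widetilde H_*(\Sigma N;\Q)^{\otimes j}\big)_{\Sigma_j}
\]
as multiplication by $2^j$. By Lemma~\ref{lem:fp}(3), $\psi-2^j$ is nilpotent on $B_{j,*}\otimes\Q$.

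We claim that $k_j$ has finite image. For $0\leq i\leq j-1$, let $K_i$ be the kernel of $A_{j-1}\to A_i$, and let $U_i$ be the subspace of $B_{j,0}\otimes\Q$ spanned by $k_j(K_i)$. Note that $K_0=A_{j-1}$ and $U_{j-1}=0$. For $1\leq i\leq j-1$, the group $K_{i-1}/K_i$ embeds in the kernel of $A_i\to A_{i-1}$, which is a quotient of $B_{i,1}$. Therefore $U_{i-1}/U_i$ is a subquotient of $B_{i,1}\otimes\Q$, compatibly with $\psi$. Both $\psi-2^i$ and $\psi-2^j$ are then nilpotent on $U_{i-1}/U_i$, and so this vector space is zero. It follows that $U_0=0$. The image of $k_j$ is thus a torsion subgroup of a finitely generated abelian group, which proves the claim.

By exactness, the image of $A_j\to A_{j-1}$ has finite index for every $j$. Hence so has the image of $A_j\to A_1$. As $\Sigma N$ is simply connected, (G3) and Lemma~\ref{lem:fp}(1) show that $[\Sigma\cT,\Sigma\cN]\to A_j$ is onto for large $j$. We conclude that $[\Sigma\cT,\Sigma\cN]\to A_1$ has finite cokernel. Finally $\Sigma a$ is an element of $A_1\otimes\Q$ by Lemma~\ref{lem:fp}(2), so a positive multiple of it comes from $[\Sigma\cT,\Sigma\cN]$.
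\end{proof}

\subsection{Families with finite fiber}
\label{subsec:finite}

We write $\tau_{\leq n}$ and $\tau_{\geq n}$ for the Postnikov sections and the connective covers of a family of spectra.

\begin{proposition}
\label{prop:realize}
Let $\cV$ be a family of rational spectra such that $\pi_*V$ is finite dimensional and concentrated in degrees at least $2$. Then $\cV\simeq C\cN$ for a family $\cN$ whose fiber is a simply connected finite complex.
\end{proposition}

\begin{proof}
Say that $\pi_iV=0$ for $i>n$, and argue by induction on $n$. If $n=1$ we take $\cN$ to be a point. If $n\geq2$, the homotopy groups of $\Sigma^{-1}\tau_{\geq3}\cV$ lie in degrees from $2$ to $n-1$. So there is a family $\cN'$, with simply connected finite fiber, such that $\tau_{\geq3}\cV\simeq C(\Sigma\cN')$.

The family $\tau_{\leq2}\cV$ has a single homotopy group. It is constant because $X$ is simply connected. A basis $v_1,\dots,v_r$ of $\pi_2V$ therefore identifies $\cV$ with the cofiber of a map
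\[
(\kappa_1,\dots,\kappa_r)\colon\bigvee_{i=1}^r C(S^1)\simeq\Sigma^{-1}\tau_{\leq2}\cV\longrightarrow\tau_{\geq3}\cV\simeq C(\Sigma\cN').
\]
We apply Proposition~\ref{prop:desuspend} to the family $\cT=S^0$, which is finitely presented by Example~\ref{ex:fp}. After replacing each $v_i$ by a positive multiple, $\kappa_i$ is induced by a map of families $b_i\colon S^1\to\Sigma\cN'$. Let $\cN$ be the cofiber of $(b_1,\dots,b_r)\colon\bigvee S^1\to\Sigma\cN'$. Then $C\cN\simeq\cV$. The fiber $N$ is obtained from $\Sigma N'$ by attaching $r$ cells of dimension two, so it is a simply connected finite complex.
\end{proof}

Each step of this induction uses up one suspension, and one is gained because the bottom degree drops by one. One last application of Proposition~\ref{prop:desuspend} gives the main result of this section.

\begin{theorem}
\label{thm:finitefiber}
Let $\cT$ be a finitely presented family with simply connected fiber, and let $n\geq2$. There exist a family $\cM$ whose fiber is a finite complex, and maps
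\[
\varphi\colon\cT\longrightarrow\cM,\qquad\rho\colon C\cM\longrightarrow\tau_{\leq n}C\cT,
\]
such that $\rho\circ C\varphi$ is a positive multiple of the truncation $t\colon C\cT\to\tau_{\leq n}C\cT$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:realize} applies to $\tau_{\leq n}C\cT$ and identifies it with $C\cN$, where $N$ is a simply connected finite complex. By Proposition~\ref{prop:desuspend} there is a map $b\colon\Sigma\cT\to\Sigma\cN$ with $Cb\simeq m\,\Sigma t$ for some $m\geq1$. Let $b^\sharp\colon\cT\to\Omega\Sigma\cN$ be its adjoint.

The James filtration, \cite{James}, provides maps of families $J_k\cN\to\Omega\Sigma\cN$ whose connectivity on fibers tends to infinity with $k$. By Lemma~\ref{lem:fp}(1), $b^\sharp$ lifts to a map $\varphi\colon\cT\to J_k\cN$ for some $k$. We take $\cM=J_k\cN$, whose fiber $J_kN$ is a finite complex. The adjoint of $\cM\to\Omega\Sigma\cN$ is a map $\varepsilon\colon\Sigma\cM\to\Sigma\cN$ with $\varepsilon\circ\Sigma\varphi\simeq b$. The desuspension $\rho$ of $C\varepsilon$ thus satisfies $\rho\circ C\varphi\simeq m\,t$.
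\end{proof}

\begin{remark}
\label{rem:James}
The truncation $t$ can be seen as a map from $\cT$ to a family of infinite loop spaces. The theorem says that a multiple of this map factors through a family of finite complexes. The finiteness of $X$ is used to stop the Goodwillie tower at a finite stage in Proposition~\ref{prop:desuspend}, and again to stop the James filtration.
\end{remark}

\section{Phantom maps out of loop spaces}
\label{sec:applications}

We now apply Theorem~\ref{thm:finitefiber} to loop spaces. It costs little to treat all homotopy pull-backs of finite complexes at the same time, so we fix maps
\begin{equation}
\label{eq:pullback}
E\longrightarrow X\longleftarrow E',
\end{equation}
where $E$ and $E'$ are connected finite complexes, and denote by $W$ the homotopy pull-back. There is a fibration sequence $\Omega X\to W\to E\times E'$. Hence $W$ is connected and has the homotopy type of a CW complex with finite skeleta.

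\begin{proposition}
\label{prop:detect}
For every $n\geq2$ there are a finite complex $K$ and a pointed map $\Sigma W\to K$ which is injective on $H_i(-;\Q)$ for $i\leq n$.
\end{proposition}

\begin{proof}
Let $\cT$ be the cofiber of $\cF(E)_+\to S^0$. It is finitely presented by Example~\ref{ex:fp}. Its fiber is the unreduced suspension of the homotopy fiber of $E\to X$. The latter is connected, so $T$ is simply connected. Let $\cM$, $\varphi$, and $\rho$ be given by Theorem~\ref{thm:finitefiber}.

The canonical map $S^0\to\cT$ has cofiber $\Sigma\cF(E)_+$. Let $\cM'$ be the cofiber of the composite $S^0\to\cT\to\cM$, and let $\cV'$ be the cofiber of the composite $CS^0\to C\cM\to\tau_{\leq n}C\cT$. Then $\varphi$ and $\rho$ induce maps
\[
\varphi'\colon\Sigma\cF(E)_+\longrightarrow\cM',\qquad\rho'\colon C\cM'\longrightarrow\cV'.
\]
The homotopy fiber of $\rho'\circ C\varphi'$ agrees with that of $\rho\circ C\varphi$. It is therefore $\tau_{\geq n+1}C\cT$, since positive integers act invertibly on rational spectra.

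We restrict these families along $E'\to X$ and take pointed homotopy colimits over $E'$. The family $\Sigma\cF(E)_+$ yields $\Sigma(W_+)$. The family $\cM'$ yields a finite complex $K$, because both $E'$ and $M'$ are finite. The family $\cV'$ yields a spectrum $V''$, and we obtain maps
\[
H\Q\wedge\Sigma^\infty\Sigma(W_+)\longrightarrow H\Q\wedge\Sigma^\infty K\longrightarrow V''.
\]
The homotopy fiber of their composite is a homotopy colimit of $n$-connected spectra, so it is $n$-connected. Thus $\Sigma(W_+)\to K$ is injective on rational homology in degrees at most $n$. We conclude by restricting to $\Sigma W$, which is a retract of $\Sigma(W_+)$.
\end{proof}

\begin{theorem}
\label{thm:cospherical}
Let $W$ be the homotopy pull-back of \eqref{eq:pullback}. For every $j\geq1$ there is an integer $d\geq1$ such that all classes in $d\cdot H^j(W;\Z)$ are cospherical.
\end{theorem}

\begin{proof}
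Take $n=j+1$ in Proposition~\ref{prop:detect} and let $u\colon W\to\Omega K$ be the adjoint map. The homomorphism $u^*\sigma\colon H^{j+1}(K;\Z)\to H^j(W;\Z)$ is rationally onto. As its target is finitely generated, its image contains $d'\cdot H^j(W;\Z)$ for some $d'\geq1$. Multiply $d'$ by the integer of Lemma~\ref{lem:serre}.
\end{proof}

\begin{corollary}
\label{cor:phantom}
Every phantom map from $W$ to a target of finite type is null. This applies in particular to $\Omega X$ and to the free loop space of $X$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cospherical}, $\widetilde H^*(W;\Q)$ has a basis of cospherical classes $w_\alpha$, of degrees $j_\alpha$. Composing with the suspension $S^j\to\Omega S^{j+1}$ for odd $j$, we represent them by maps $f_\alpha\colon W\to\Omega S^{j_\alpha+1}$. There are finitely many $j_\alpha$ below any bound, so the product of the spaces $\Omega S^{j_\alpha+1}$ is weakly equivalent to their weak product, the union of the finite subproducts. Multiplying the inclusions in a fixed order, we map this weak product to $\Omega(\bigvee S^{j_\alpha+1})$. We obtain a map $\Sigma W\to\bigvee S^{j_\alpha+1}$ whose projections are the adjoints of the $f_\alpha$. It is an isomorphism in rational homology, and Theorem~\ref{thm:MR} applies.

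The loop space is the homotopy pull-back of $*\to X\leftarrow *$. The free loop space is that of the two diagonals $X\to X\times X\leftarrow X$, where $X\times X$ is again a simply connected finite complex.
\end{proof}

The following two examples are known. They show that we can neither loop twice, nor pass to a nilpotent approximation.

\begin{example}
\label{ex:double}
For each prime $p\geq5$ there is a $p$-local map $\Omega^2S^5\to S^3$ of degree $p$ on the bottom cell, \cite{CMN}. Suppose that there is an integral map $\Omega^2S^5\to\Omega S^4$ of degree $d\neq0$. At an odd prime $p$ not dividing $d$ we have $\Omega S^4\simeq S^3\times\Omega S^7$, so $S^3$ is a $p$-local retract of $\Omega^2S^5$. This is impossible, since $\pi_{4p-3}(S^3)$ has $p$-torsion and $\pi_{4p-1}(S^5)$ has none, \cite[Chapter~XIII]{Toda}. By Theorem~\ref{thm:MR}, the space $\Omega^2S^5$ is the source of an essential phantom map to a target of finite type.
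\end{example}

\begin{example}
\label{ex:nilpotent}
Let $X$ be $2$-connected and $Y=\Omega P_kX$. By (G1) and \cite[Theorem~2.13]{CSV}, the space $Y$ is annihilated by the localization functor which kills $B\Z/p$ and inverts mod $p$ homology equivalences. The space $\Omega(S^{j+1})^\wedge_p$ is local for this functor by Miller's theorem, \cite{Miller}, so every map from $Y$ to it is null. Hence all cospherical classes of $Y$ are torsion. Although $\Omega X\to Y$ is as highly connected as we wish, no rationally essential map $\Omega X\to\Sph_j$ factors through it.
\end{example}

We turn to spaces with the same Postnikov sections as $\Omega X$. The reduction to a statement about subgroups of finite index follows McGibbon and M\o ller, \cite{MMo}. We write $f\cdot g$ for the pointwise product of two maps into a loop space.

\begin{lemma}
\label{lem:equivalence}
Let $Y=\Omega X$, and let $f\colon Y\to\Sph_n^r$ and $g\colon\Sph_n^r\to Y$ be pointed maps. If $h=(g\circ f)\cdot\id$ induces an automorphism of $\pi_nY$, then $h$ is a homotopy equivalence.
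\end{lemma}

\begin{proof}
Recall that, for two homomorphisms $a$ and $b$ in opposite directions between abelian groups, $1+ab$ is invertible if and only if $1+ba$ is. Since $h$ induces $1+g_*f_*$ on $\pi_nY$, the endomorphism $1+f_*g_*$ of $\pi_n(\Sph_n^r)=\Z^r$ is invertible.

Let $p$ be a prime, and denote by $Q(-)$ the indecomposables in mod $p$ cohomology. We claim that $1+g^*f^*$ is invertible on $Q(\Sph_n^r)$. If $n$ is odd, this vector space is $H^n(\Sph_n^r;\F_p)$ and the claim is clear. If $n$ is even, $\Sph_n^r$ is a loop space and $1+g^*f^*$ is induced by its self-map $(f\circ g)\cdot\id$. This map is an isomorphism in cohomology by Lemma~\ref{lem:selfmap}, which proves the claim.

Therefore $h^*=1+f^*g^*$ is invertible on $Q(Y)$. Then $h^*$ is onto on $H^*(Y;\F_p)$, and so bijective, for every $p$. As $Y$ is a connected loop space of finite type, $h$ is a homotopy equivalence.
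\end{proof}

\begin{theorem}
\label{thm:snt}
Let $X$ be a simply connected finite complex and $Z$ a CW complex. If $Z[n]\simeq(\Omega X)[n]$ for all $n$, then $Z\simeq\Omega X$.
\end{theorem}

\begin{proof}
Let $Y=\Omega X$, and let $I_n$ be the image of $\Aut(Y)$ in $\Aut(Y[n])$. Free and pointed homotopy classes agree here, as we deal with connected loop spaces. We show that $I_n$ has finite index for all $n$. The images of the groups $\Aut(Y[m])$ in $\Aut(Y[n])$ contain $I_n$, so they will then stabilize as $m$ grows. The tower thus satisfies the Mittag-Leffler condition, its $\lim^1$ is trivial, and Theorem~\ref{thm:Wilkerson} gives the result.

The case $n=0$ is trivial, and $I_n$ maps onto $I_{n-1}$. By induction, it is enough to prove that $I_n\cap G_n$ has finite index in the kernel $G_n$ of $\Aut(Y[n])\to\Aut(Y[n-1])$.

Write $\pi=\pi_nY=\Z^r\oplus A$, with $A$ finite, and set $H=H^n(Y[n];\pi)=H^n(Y;\pi)$. The fibration sequence of loop spaces
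\[
K(\pi,n)\xrightarrow{\ i\ }Y[n]\longrightarrow Y[n-1]
\]
shows that every element of $G_n$ has the form $\gamma_c=(i\circ c)\cdot\id$ for some $c\in H$. For any $c,c'\in H$ we have
\begin{equation}
\label{eq:compose}
\gamma_c\circ\gamma_{c'}=\gamma_{c''},\qquad\text{where } c''=\gamma_{c'}^*(c)+c'.
\end{equation}
Let $d$ be the integer of Theorem~\ref{thm:cospherical} for $W=Y$ and $j=n$, and put $m=d\,|A|$.

We claim that $\gamma_c\in I_n$ whenever $c\in mH$ and $\gamma_c$ is an equivalence. Such a class $c$ lies in $H^n(Y;\Z)^r\subset H$ and has cospherical coordinates, so it is represented by a map $f\colon Y\to\Sph_n^r$. Choose $g\colon\Sph_n^r\to Y$ inducing the inclusion $\Z^r\subset\pi$. The $n$-th Postnikov section of $\Sph_n^r$ is $K(\Z^r,n)$, and hence $h=(g\circ f)\cdot\id$ induces $\gamma_c$ on $Y[n]$. In particular $h$ is an isomorphism on $\pi_n$. It is an equivalence by Lemma~\ref{lem:equivalence}, which proves the claim.

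Now let $\gamma_{c'}$ and $\gamma_{c''}$ be elements of $G_n$ with $c''-c'\in mH$. By \eqref{eq:compose}, $\gamma_{c''}\circ\gamma_{c'}^{-1}=\gamma_c$ for the class $c=(\gamma_{c'}^{-1})^*(c''-c')$, which lies in $mH$. So $\gamma_{c'}$ and $\gamma_{c''}$ are in the same coset of $I_n\cap G_n$. The number of cosets is thus at most the order of the finite group $H/mH$.
\end{proof}

We are now able to answer McGibbon's question.

\begin{theorem}
\label{thm:main}
Let $X$ be a simply connected finite complex. Then there is a rational equivalence $\Omega X\to\prod_\alpha \Sph_{j_\alpha}$, and every phantom map from $\Omega X$ to a target of finite type is null.
\end{theorem}

\begin{proof}
By Hopf's theorem, $H^*(\Omega X;\Q)$ is a free graded commutative algebra, with finitely many generators in each degree. By Theorem~\ref{thm:cospherical} we may choose the generators to be cospherical. The corresponding maps $\Omega X\to\Sph_{j_\alpha}$ are the components of a map to $\prod_\alpha\Sph_{j_\alpha}$, which is an isomorphism in rational cohomology. The second statement is part of Corollary~\ref{cor:phantom}.
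\end{proof}

\begin{corollary}
\label{cor:split}
Let $X$ be a simply connected finite complex and $r_j$ the rank of $\pi_{j+1}X$. For every $n$ there is an integer $m\geq1$ such that, after localization away from $m$,
\[
\Omega X\simeq\prod_{j\leq n}\Sph_j^{r_j}\times Y
\]
for some $n$-connected space $Y$.
\end{corollary}

\begin{proof}
Let $S=\prod_{j\leq n}\Sph_j^{r_j}$. Theorem~\ref{thm:main} gives a map $f\colon\Omega X\to S$, and \S\ref{subsec:spheres} a map $g\colon S\to\Omega X$, both inducing isomorphisms on rational homotopy groups in degrees at most $n$. For $\phi=f\circ g$, the maps $\phi_j$ of Lemma~\ref{lem:selfmap} act on $H^j$ by integral matrices with non-zero determinants. Let $m$ be the product of the absolute values of these determinants and of the orders of the torsion subgroups of $\pi_j(\Omega X)$ for $j\leq n$.

We localize away from $m$. By Lemma~\ref{lem:selfmap}, $\phi$ becomes an equivalence. Let $Y$ be the homotopy fiber of $f$. The product of $g$ with the map $Y\to\Omega X$ is then an isomorphism on all homotopy groups, and so an equivalence $S\times Y\to\Omega X$. For $j\leq n$, the group $\pi_jY$ is a torsion subgroup of the torsion free group $\pi_j(\Omega X)[1/m]$, so it vanishes.
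\end{proof}

The integer $m$ in this corollary depends on $n$, and we make no claim that a single finite set of primes works for all $n$. What the corollary does say is that every rational homotopy class of a finite complex brings with it the integral homotopy theory of a sphere: if $\pi_{j+1}X$ is infinite, then $\pi_*(\Sph_j)$ is a direct summand of $\pi_{*+1}X$ at all but finitely many primes.

\end{document}
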